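\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{$L^2$-concentration for the Zakharov system\\ down to the regularity $H^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of the two-dimensional Zakharov system with data in $H^{1/4}\times H^{-1/2}\times H^{-3/2}$ which blows up at a finite time $T^*$ concentrates the ground state mass, along a sequence of times, in discs of any radius large compared with $T^*-t$. No symmetry is assumed. It follows that solutions below the ground state mass are global. For data in $H^s\times L^2\times H^{-1}$ this lowers the known threshold $s>\frac9{14}$ to $s\ge\frac14$, below which the flow map is not $C^2$. The proof is an $I$-method whose multiplier acts on the time frequency.

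\medskip\noindent\textit{Keywords}: Zakharov system; $L^2$-concentration; blow-up; global existence; $I$-method
\end{abstract}

\section{Introduction}

Our subject is finite time blow-up for the planar Zakharov system
\begin{equation}\label{Z}
\begin{cases}
iu_t+\Delta u=nu,\\
n_{tt}-\Delta n=\Delta|u|^2,\\
(u,n,n_t)|_{t=0}=(u_0,n_0,n_1)\in H^s\times H^\ell\times H^{\ell-1},
\end{cases}
\end{equation}
where $x\in\R^2$, $u$ is complex and $n$ is real. It was derived in \cite{Z} as a model of Langmuir waves. The mass $\|u\|_2^2$ is conserved. So is the energy $H(u,n+i\Lambda^{-1}n_t)$ when it is finite, where $\Lambda=\sqrt{-\Delta}$ and
\[
H(u,w)=\|\nabla u\|_2^2+\tfrac12\|w\|_2^2+\int(\Re w)|u|^2\,dx .
\]

The local theory of \cite{BC,GTV} reaches $(s,\ell)=(\frac12,0)$. Bejenaru, Herr, Holmer and Tataru \cite{BHHT} reached $(0,-\frac12)$, and showed that the flow map is not $C^2$ if $\ell<-\frac12$ or $2s<\ell+\frac12$. See also \cite{S}. For $\ell=0$ the natural limit is therefore $s=\frac14$.

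Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. Glangetas and Merle \cite{GM2} proved that blow-up in the energy space concentrates the mass of $Q$. Fang and Zhong \cite{FZ} extended this to radial data with $\ell=0$ and $s>\frac{16}{17}$, and a sequel \cite{ZF} reached $s>\frac{12}{13}$. Global existence for $\|u_0\|_2<\|Q\|_2$ and $\ell=0$ was then obtained for $s>\frac34$ by Fang, Pecher and Zhong \cite{FPZ}, for $s>\frac23$ by Pecher \cite{P}, and for $s>\frac9{14}$ by Kishimoto \cite{K}. The last two papers also allow some $\ell<0$, with larger $s$. On the torus, Wang \cite{Wa} recently proved global existence for $s>\frac12$ and constructed small blow-up solutions for every $s<\frac12$. On the plane we prove the following.

\begin{thm}\label{main}
Let $(u_0,n_0,n_1)\in H^{1/4}\times H^{-1/2}\times H^{-3/2}$, and suppose that the solution of \eqref{Z} has maximal existence time $T^*<\infty$. Let $n^L$ be the free wave with data $(n_0,n_1)$. If $\rho(t)/(T^*-t)\to\infty$ as $t\uparrow T^*$, then there are times $t_k\uparrow T^*$ and discs $B_k=B(x_k,\rho(t_k))$ such that
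\begin{equation}\label{conc}
\liminf_{k\to\infty}\|u(t_k)\|_{L^2(B_k)}\ge\|Q\|_2,\qquad
\liminf_{k\to\infty}\|(n-n^L)(t_k)\|_{L^1(B_k)}\ge\frac{\kappa}{\|u_0\|_2},
\end{equation}
where $\kappa>0$ is an absolute constant. If $(n_0,n_1)\in L^2\times H^{-1}$, one can replace $n-n^L$ by $n$. If the data are radial, one can take $x_k=0$.
\end{thm}

\begin{rem}
The constant $\|Q\|_2$ and the scale $T^*-t$ are both optimal. The self-similar solutions of \cite{GM1} satisfy $|u(t,x)|=\frac{\omega}{T^*-t}|P_\omega(\frac{\omega x}{T^*-t})|$, with $P_\omega\to Q$ in $H^1$ as $\omega\to\infty$.
\end{rem}

Conservation of mass now gives a global result.

\begin{cor}\label{gwp}
Let $-\frac12\le\ell\le0$ and $\frac14\le s<\ell+1$. Then \eqref{Z} is globally well posed in $H^s\times H^\ell\times H^{\ell-1}$ for $\|u_0\|_2<\|Q\|_2$. In particular this holds in $H^s\times L^2\times H^{-1}$ for $\frac14\le s<1$.
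\end{cor}

\begin{rem}
The part $0\le s<\frac14$, $\ell<0$ of the local theory, which contains $L^2\times H^{-1/2}\times H^{-3/2}$, is not covered. Nor do we treat the equality $\|u_0\|_2=\|Q\|_2$.
\end{rem}

We now describe the proof. It follows the plan of the $I$-method \cite{CKSTT}, used for concentration in \cite{CRSW,FZ}. The papers \cite{FPZ,P,K,Wa} truncate $u$ at spatial frequency $N$ and add finitely many correction terms to the energy. We truncate at \emph{time} frequency $N^2$ instead. This truncation commutes with $i\partial_t+\Delta$, and its commutator with $n$ involves only $n_t$. At spatial frequency $N$ the wave oscillates at rate $N$, so the commutator gains a factor $N/N^2$. No correction terms are needed.

As long as the wave has size $M\ll N^{3/4}$ in $L^2$, the potential is a perturbation for the high frequencies on time intervals of length $1/N$. We show that the truncated energy then changes by $o(M^2)$ over a fixed time. For $u_0\in H^{1/4}$ its initial value is $o(N^{3/2})$. Hence $N$ can be chosen so that the truncated energy is negligible compared with $M^2$, and this forces concentration.

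Several tools are borrowed. Lemma \ref{tri} is a variant of the trilinear estimates in \cite[Section 4]{BHHT} and uses the same transversality. We prove it because we need a gain in the Schr\"odinger frequency, uniformly in the sound speed. Localization in time frequency appears in \cite{B} for linear equations with time-dependent potentials, and temporal weights appear in the local theories of \cite{CHN,S}. Modified energies built from time derivatives are used in \cite{PTV}. For finite energy, the blow-up rate behind the scale $T^*-t$ is due to Merle \cite{M}.

Section 2 contains the norms and multilinear estimates, and Section 3 the local theory. Section 4, the main part, controls the modified energy. Theorem \ref{main} is proved in Section 5.

\section{Notation, Norms and Estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^2)$, and $P_\mu$, $\mu=1,2,4,\dots$, for the spatial Littlewood--Paley projections. The variable $\tau$ is the symbol of $i\partial_t$, and $\tilde f(\tau,\xi)$ is the space-time Fourier transform.

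Let $0<c\le1$ be the sound speed. All estimates of this section are uniform in $c$. The \emph{modulation} is $\langle\tau-|\xi|^2\rangle$ for a Schr\"odinger function $f$, and $\langle\tau-c|\xi|\rangle$ for a wave $Z$. Put
\[
\|f\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau-|\xi|^2\rangle^b\tilde f\|_{L^2},\qquad
\|f\|_{X^*}=\sum_{L\ \rm dyadic}L^{1/2}\|f_L\|_{L^2},
\]
where $f_L$ is the part of $f$ with modulation $\sim L$. The wave norms $X_+^{s,b}$ and $X_+^*$ are defined in the same way. Everything below also holds with $\bar Z$ in place of $Z$.

\begin{lem}\label{tri}
Let $Z,f_1,f_2$ have $L^2$ norm one and modulations at most $L_0,L_1,L_2\ge1$. Put $L=(L_0L_1L_2)^{1/2}$, $\zeta_j=(\tau_j,\xi_j)$ and
\[
\mathcal I=\iint|\tilde Z(\zeta_1-\zeta_2)\tilde f_1(\zeta_1)\tilde f_2(\zeta_2)|\,d\zeta_1d\zeta_2 .
\]
\begin{itemize}
\item[(a)] $\mathcal I\ls L\,L_{\max}^{-1/2}$.
\item[(b)] The region $\max(|\xi_1|,|\xi_2|,L_1^{1/2},L_2^{1/2})\gs\la$ contributes $O(\la^{-1/2}L\max(L_1,L_2)^{-1/4})$.
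\item[(c)] The region $\langle\xi_1-\xi_2\rangle\sim\mu$ contributes $O(\mu^{-1/2}L\,L_0^{-1/4})$.
\end{itemize}
\end{lem}

\begin{proof}
We may take the Fourier transforms nonnegative. Part (a) follows from
\begin{equation}\label{bil0}
\|f_1\bar f_2\|_{L^2}\ls(L_1L_2)^{1/2},\qquad \|Zf_j\|_{L^2}+\|\bar Zf_j\|_{L^2}\ls(L_0L_j)^{1/2}.
\end{equation}
The first bound is the $L^4$ Strichartz estimate. By Cauchy--Schwarz, the second reduces to the fact that
$\{\xi_j:\big||\xi_j|^2\pm c|\xi-\xi_j|-\tau\big|\le R\}$ has area $O(R)$ for $R\ge1$. This holds because the radial derivative is at least $|\xi_j|$ for $|\xi_j|\ge1$.

Suppose that $\xi_j$ is confined to a square of side $d\ll\la$. If $|\xi_j|\sim\la$, the second bound gains $(d/\la)^{1/2}$, since the polar angle is restricted. The first bound gains the same factor at output frequencies $\sim\la$, since for a fixed output $\xi_j$ lies in a strip of width $O(\max(L_1,L_2)/\la)$.

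Now consider the region $\max(|\xi_1|,|\xi_2|)\sim\la$, and let $100\le d\ll\la$. The larger of $|\xi_1\pm\xi_2|$ is $\sim\la$. Cover the set where the smaller is at most $d$ by products of squares of side $d$. For dyadic $\rho\ge d$, cover the set where it lies in $[\rho,2\rho]$ by products of squares of side $\rho/1000$. At each scale, each square occurs in $O(1)$ products, so by Cauchy--Schwarz it suffices to consider one product $C_1\times C_2$. We claim that at scale $\rho$
\begin{equation}\label{LW}
\mathcal I\ls(\la\rho)^{-1/2}L .
\end{equation}

The unit vectors $e_\pm$ along $\xi_1\pm\xi_2$ are almost constant on $C_1\times C_2$. If $|e_+\cdot e_-|\ge\frac18$ throughout, then $L_{\max}\gs\big||\xi_1|^2-|\xi_2|^2\big|\sim\la\rho$, and (a) gives \eqref{LW}. Otherwise $|e_+\cdot e_-|\le\frac14$ throughout. At the cost of the factor $L$, we may assume that $\tilde Z,\tilde f_1,\tilde f_2$ are supported in slabs $S_0,S_1,S_2$ of unit thickness in the modulation variable. By Cauchy--Schwarz,
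\[
\Big(\int\tilde f_1(\zeta)\tilde f_2(\zeta-\zeta_0)\,d\zeta\Big)^2\le
\int\tilde f_1(\zeta_1)^2\,1_{S_2}(\zeta_1-\zeta_0)\,d\zeta_1\int\tilde f_2(\zeta_2)^2\,1_{S_1}(\zeta_2+\zeta_0)\,d\zeta_2 .
\]
Integrating over $\zeta_0\in S_0$ gives
\[
\mathcal I^2\le\sup_{\zeta_j\in S_j}\big|\{\zeta_0\in S_0:\ \zeta_1-\zeta_0\in S_2,\ \zeta_2+\zeta_0\in S_1\}\big| .
\]
For $\zeta_0=(\tau_0,\eta)$ in this set, $\tau_0$ is determined by $\eta$ up to $O(1)$, while $\eta\in C_1-C_2$ satisfies
\[
(\xi_1+\xi_2)\cdot\eta-c|\eta|=\text{const}+O(1),\qquad(\xi_1-\xi_2)\cdot\eta-|\eta|^2=O(1).
\]
After division by $|\xi_1+\xi_2|$ and $|\xi_1-\xi_2|$, the gradients of the left sides are within $\frac1{20}$ of $e_+$ and $-e_-$. The normalized map is therefore bi-Lipschitz on the convex set $C_1-C_2$. The set has measure $O(1/(\la\rho))$, which proves \eqref{LW}.

For (b), take $d=100\max(L_1,L_2)^{1/2}$. If $d\gs\la$, use (a). Otherwise sum \eqref{LW} over $\rho\ge d$. On the squares of side $d$, use the improved second bound in \eqref{bil0} for the $f_j$ with the smaller $L_j$. Then sum over the larger dyadic values of $\la$.

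For (c), we may assume $\mu\gg1$ by (a). If $\la\gg\mu$, then $\rho\sim\mu$. The geometric mean of \eqref{LW} and (a) is at most $(\la\mu)^{-1/4}L\,L_0^{-1/4}$, which we sum over $\la$. If $\la\sim\mu$, argue as for (b), with $d=100L_0^{1/2}$ and the improved first bound in \eqref{bil0}.
\end{proof}

We list the consequences that we use. They follow by summing over the modulations. Let $\frac14<\beta<\frac12$.

\medskip\noindent
1. By \eqref{bil0} and (c),
\begin{gather}
\|f_1\bar f_2\|_{L^2}\ls\|f_1\|_{X^*}\|f_2\|_{X^*},\qquad\|Zf\|_{L^2}\ls\|Z\|_{X_+^*}\|f\|_{X^*},\label{bil}\\
\|P_\mu(f_1\bar f_2)\|_{X_+^{0,-\beta}}\ls\mu^{-1/2}\|f_1\|_{X^*}\|f_2\|_{X^*}.\label{wave}
\end{gather}
2. Suppose that $Z$ or $f$ has spatial frequency $\gs\la$, or that $f$ has time frequency $\gs\la^2$. Then (b) gives
\begin{equation}\label{schr}
\|Zf\|_{X^{0,-\beta}}\ls\la^{-1/2}\|Z\|_{X_+^*}\|f\|_{X^*}.
\end{equation}
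3. Let $Z$ have spatial frequency $\sim\mu\gg1$. Suppose that one of the $f_j$ has spatial frequency $\ll\mu$, or time frequency $\ll\mu^2$. Then the largest modulation is $\gs\mu^2$, and (a) gives
\begin{equation}\label{nonres}
\Big|\iint Z\bar f_1f_2\Big|\ls\mu^{-2\beta}\|Z\|\,\|f_1\|\,\|f_2\|.
\end{equation}
Here any one factor is measured in $X^{0,\beta}$ or $X_+^{0,\beta}$, and the other two in $X^*$ or $X_+^*$. If both $f_j$ have time frequency $\ll\mu^2$, then one of them has modulation $\gs\mu^2$. Placing it in $L^2$ and using \eqref{bil} gives
\begin{equation}\label{ell}
\int\Big|\int Zf_1\bar f_2\,dx\Big|\,dt\ls\mu^{-4/3}\|Z\|_{X_+^*}\|f_1\|_{X^{0,2/3}}\|f_2\|_{X^{0,2/3}}.
\end{equation}
4. Let $b>\frac12$, $s\ge0$ and $-\frac12\le\ell\le0$. Then
\begin{align}
\|Zf\|_{X^{s,-\beta}}&\ls\|Z\|_{X_+^{\ell,b}}\|f\|_{X^{s,b}}&&\text{if }2\beta>s-\ell,\label{p1}\\
\|\Lambda(f_1\bar f_2)\|_{X_+^{0,-\beta}}&\ls\|f_1\|_{X^{1/4,b}}\|f_2\|_{X^{1/4,b}}&&\text{if }\beta>\tfrac38 .\label{p2}
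\end{align}
Indeed, when both Schr\"odinger frequencies are $\sim\la$, the wave frequency is $\ls\la$. We then use \eqref{schr} or \eqref{wave}, followed by Cauchy--Schwarz in $\la$. When one is $\la$ and the other is much smaller, \eqref{nonres} leaves the summable factor $\la^{s-\ell-2\beta}$ or $\la^{3/4-2\beta}$.

\medskip
We also need norms that are uniformly local in time. Fix a Schwartz function $\theta$ with $\theta\ge1$ on $[-1,1]$ and spectrum in $[-1,1]$, and put
\[
[f]_b=\sup_{t_0}\|\theta(\cdot-t_0)f\|_{X^{0,b}},\qquad[f]_*=\sup_{t_0}\|\theta(\cdot-t_0)f\|_{X^*}.
\]
Define $[Z]_b^+$ and $[Z]_*^+$ similarly. Multiplication by $\theta$ moves time frequencies by at most $1$. By a partition of unity, the estimates above hold for these norms, with time integrals taken over an interval of length at most one. A sharp time cutoff can be placed on a factor measured with an exponent in $[0,\frac12)$. These norms are translation invariant, so they are respected by \emph{filters}, meaning convolutions in $t$ with measures of mass $O(1)$. Finally, if $(i\partial_t+\Delta)f=F_1+F_2$ and $R\ge1$, splitting at modulation $R$ gives
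\begin{equation}\label{lin}
[f]_{2/3}\ls R^{2/3}[f]_0+[F_1]_{-1/3}+R^{-1/3}[F_2]_0 .
\end{equation}

\section{Local Existence Theory}

Let $q=P_1n_1$ and $n_+=n+i\Lambda^{-1}(n_t-q)$, so that $n_{+0}=n_+(0)\in H^{-1/2}$. Writing $n_+=e^{-it\Lambda}n_{+0}+w$ turns \eqref{Z} into
\begin{equation}\label{Z1}
iu_t+\Delta u=\Re(e^{-it\Lambda}n_{+0}+w)\,u,\qquad w_t=-i\Lambda(w+|u|^2)+q,\qquad w(0)=0 .
\end{equation}

\begin{prop}\label{lwp}
For data in $H^{1/4}\times H^{-1/2}\times H^{-3/2}$, \eqref{Z1} has a unique maximal solution $(u,w)\in C([0,T^*);H^{1/4}\times L^2)$ that lies locally in $X^{1/4,3/5}\times X_+^{0,3/5}$. It depends continuously on the data and conserves $\|u\|_2$. If $T^*<\infty$, then $\|u(t)\|_{H^{1/4}}+\|w(t)\|_2\to\infty$ as $t\uparrow T^*$. Membership of the data in $H^\infty$, or in a space of Corollary \ref{gwp}, persists on $[0,T^*)$.
\end{prop}

\begin{proof}
We use \eqref{p1} and \eqref{p2} with $c=1$, $b=0.6$ and $\beta=0.39$. On an interval of length $\delta\le1$, the Duhamel operator maps $X^{s,-\beta}$ to $X^{s,b}$ with norm $O(\delta^{1-b-\beta})$, and the same holds for the wave spaces \cite[Lemma 2.1]{GTV}. So the contraction principle applies, with a time step depending only on the norms of $u(t_0)$, $w(t_0)$, $n_{+0}$ and $q$.

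Spatial derivatives of $(u,w)$ solve linear systems to which the same estimates apply. Hence smoothness persists, and mass conservation follows by approximation. For $(s,\ell)$ as in Corollary \ref{gwp}, $n_+$ lies locally in $X_+^{\ell,3/5}$. The equation for $u$ is linear in $u$, so \eqref{p1}, with $b$ and $\beta$ close to $\frac12$, propagates $H^s$.
\end{proof}

\section{Estimates for the Modified Energy}

Fix $r,T\ge1$. In this section implicit constants depend only on $r$ and $T$. The number $\ep$ is small in terms of $r,T$, and $K$ is large in terms of $\ep$. Put
\[
c=K^{-1},\qquad m=\ep K^{1/2},\qquad\alpha=m/K .
\]
We work with \eqref{Z1} after a parabolic rescaling by $K$, and we separate the very high frequencies $V$ of the free wave:
\begin{equation}\label{ZK}
iu_t+\Delta u=\Re(W+V)\,u,\qquad W_t=-ic\Lambda(W+|u|^2)+q,\qquad V=e^{-ict\Lambda}V_0 .
\end{equation}
Let $\chi\in C_c^\infty(-2,2)$ be even, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-1,1]$. Sums over $\la$ run over $\la\in2^{\mathbb Z}K$. Put $I_\la=\chi(-\Delta/\la^2)$ and
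\[
G(f)^2=K^{3/2}\sum_{\la\ge2K}\la^{1/2}\|(I_\la-I_{\la/2})f\|_2^2\sim K^{3/2}\|(1-I_K)f\|_{H^{1/4}}^2 .
\]

\begin{prop}\label{energy}
Let $(u,W,V)$ be an $H^\infty$ solution of \eqref{ZK} on $J=[0,T_1]$, where $T_1\le TK^2$. Assume that $\hat V_0$ is supported in $|\xi|\ge K^2$, that $q$ is real with $\hat q$ supported in $|\xi|\le1$, and that
\begin{gather*}
\|u(0)\|_2\le r,\qquad\|V_0\|_{H^{-1/2}}\le\alpha,\qquad\|q\|_2\le K^{-2},\\
\|\nabla I_Ku(0)\|_2+G(u(0))\le m,\qquad\sup_{t\in J}\|W(t)\|_2\le m .
\end{gather*}
Then, for all $t,t'\in J$,
\begin{gather}
\|\nabla I_Ku(t)\|_2+G(u(t))\ls m,\label{E1}\\
|H(I_Ku(t),W(t))-H(I_Ku(0),W(0))|\ls\ep m^2,\label{E2}\\
\big|\|W(t)\|_2^2-\|W(t')\|_2^2\big|\ls cm^3|t-t'|+\ep m^2.\label{E3}
\end{gather}
\end{prop}

The proof occupies the rest of the section. We make the bootstrap assumption
\begin{equation}\label{boot}
[1_J\,c\Lambda|u|^2]^+_{-2/5}\le K^{1/10}.
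\end{equation}
The left side is continuous in $T_1$ and vanishes at $T_1=0$. We shall improve the bound to $O(\log K)$, which removes the assumption.

\medskip\noindent\textbf{Extension to all times.}
Let $\zeta(t)$ be smooth with derivatives $O(1)$, equal to $1$ on $J$, and supported in $J^+=[-1,T_1+1]$. Extend $W$ to $\R$ by $W_t=-ic\Lambda(W+1_J|u|^2)+\zeta q$. Put
\[
n=n^W+n^V,\qquad n^W=\zeta\Re W,\qquad n^V=\zeta\Re V,
\]
and extend $u$ by solving $iu_t+\Delta u=nu$. The mass is still conserved, and $u,u_t$ are bounded in every $H^k$. Thus all quantities absorbed below are finite. We have
\[
g:=\partial_tn^W=\Re\big((1+c\Lambda)Z\big),\qquad Z=(1+c\Lambda)^{-1}(-i\zeta c\Lambda W+\zeta'W+\zeta^2q).
\]
By \eqref{boot}, both $(i\partial_t-c\Lambda)W$ and $(i\partial_t-c\Lambda)Z$ have the form $F_1+F_2$ with $[F_1]^+_{-2/5}\ls K^{1/10}$ and $[F_2]_0\ls m$. Consequently
\begin{equation}\label{Wb}
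[W]^+_{3/5}+[Z]^+_{3/5}\ls m .
\end{equation}
Moreover, let $\Pi$ be a smooth cutoff to $|\tau|\sim\la^2$ with $\la\gs K$. On spatial frequencies $\ll K\la^2$ it selects modulations $\sim\la^2$, so
\begin{equation}\label{fast}
[\Pi P_{\ll K\la^2}Z]_0\ls K^{1/10}\la^{-6/5},\qquad[\Pi P_{\ll K\la^2}Z]_*^+\ls K^{1/10}\la^{-1/5}.
\end{equation}

Write $n_\mu=P_\mu n^V$ and $\alpha_\mu=\|P_\mu V_0\|_{H^{-1/2}}$, so that $\sum\alpha_\mu^2\ls\alpha^2$ and only $\mu\gs K^2$ occur. The functions $n_\mu$ and $\partial_tn_\mu$ are real parts of waves whose $[\cdot]^+_{2/3}$ norms are $O(\mu^{1/2}\alpha_\mu)$ and $O(c\mu^{3/2}\alpha_\mu)$.

\medskip\noindent\textbf{The truncation.}
Define the filters $\Pi_{\le\la}=\chi(i\partial_t/\la^2)$ and $\Pi_\la=\Pi_{\le\la}-\Pi_{\le\la/2}$. The symbol of $\Pi_\la$ is supported in $\la^2/4\le|\tau|\le2\la^2$. Put
\begin{gather*}
u_\la=\Pi_\la u,\qquad u_{\le\la}=\Pi_{\le\la}u,\qquad\phi=u_{\le K},\qquad U_\mu=u_{\le\mu/100},\qquad y_\la=[u_\la]_{2/3},\\
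A=m+\sup_{t\in\R}\|\nabla\phi(t)\|_2+\Big(K^{3/2}\sum_{\la\ge2K}\la^{1/2}\sup_{t\in\R}\|u_\la(t)\|_2^2\Big)^{1/2}.
\end{gather*}
If $\Pi=\Pi_\la$ or $\Pi_{\le\la}$ has kernel $k$, then $(i\partial_t+\Delta-n)\Pi u=[\Pi,n]u$, and
\begin{equation}\label{comm}
[\Pi,n]u(t)=-\int_\R\int_0^1\sigma k(\sigma)\,n_t(t-s\sigma)\,u(t-\sigma)\,ds\,d\sigma,\qquad\int|\sigma k(\sigma)|\,d\sigma\ls\la^{-2}.
\end{equation}

Since $\zeta$ is smooth and $V$ is free, the part of $P_{\ls\la}n^V$ with $|\tau|\gs\la^2$ is $O(\la^{-20})$ in $L^1_tL^\infty_x\cap L^\infty_{t,x}$. Hence, for $\la\gs K$,
\begin{equation}\label{supp}
\begin{aligned}
{[\Pi,n_\mu]}u&=[\Pi,n_\mu]U_\mu+O(\mu^{-20})\qquad(\mu\gg\la),\\
[\Pi_\la,P_{\ls\la}n^V]u&=[\Pi_\la,P_{\ls\la}n^V](u_{\la/2}+u_\la+u_{2\la})+O(\la^{-20}),
\end{aligned}
\end{equation}
with errors in $L^1_tL^2_x\cap L^\infty_tL^2_x$. These errors are negligible in everything that follows.

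\begin{lem}\label{unit}
We have $[u]_{2/3}\ls m^{4/3}$, $[u]_*\ls m$, $[n(u-\phi)]_{-1/3}\ls\ep A/K$ and
\begin{equation}\label{y}
K^{3/2}\sum_{\la\ge K/2}\la^{1/2}y_\la^2\ls A^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{bil}, \eqref{p1} and \eqref{Wb}, any $f$ satisfies $[n^Wf]_0\ls m[f]_*$ and $[n^Vf]_{-1/3}\ls\alpha[f]_{2/3}$. So \eqref{lin} with $R=m^2$ gives
\[
[u]_{2/3}\ls m^{4/3}+\alpha[u]_{2/3}+m^{1/3}[u]_* .
\]
Since $[u]_*\ls[u]_0^{1/4}[u]_{2/3}^{3/4}$, the first two claims follow. If $f$ has time frequency $\gs K^2$, then \eqref{schr} gives
\begin{equation}\label{small}
[nf]_{-1/3}\ls(K^{-1/2}m+\alpha)[f]_{2/3}\ls\ep[f]_{2/3}.
\end{equation}

Next we show that, for $\la\ge K/2$,
\begin{equation}\label{weak}
\big[[\Pi_\la,n]u\big]_{-1/3}\ls e_\la:=\ep mK^{-2/3}\la^{-1/3}.
\end{equation}
For each spatial frequency of $n$, we either use \eqref{comm} or estimate the two terms of the commutator separately. By \eqref{bil} for frequencies $\ls K$ and \eqref{schr} for the others, $n^W$ contributes at most a multiple of
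\[
\la^{-2}m^2+\sum_{\mu>K}\min(1,c\mu/\la^2)\,\mu^{-1/2}m^2\ls K^{-1/2}\la^{-1}m^2\ls e_\la .
\]
For $n_\mu$ we use \eqref{schr} if $\mu\ls\la$, and \eqref{supp} with \eqref{nonres} if $\mu\gg\la$. This gives
\[
\sum_{\mu\ls\la}c\mu\la^{-2}\alpha m+\sum_{\mu\gg\la}\min(1,c\mu/\la^2)\,\mu^{-1/6}\alpha m\ls(K\la^2)^{-1/6}\alpha m=e_\la .
\]

From \eqref{lin} with $R=1$, \eqref{small} and \eqref{weak} we get $y_\la\ls[u_\la]_0+e_\la$. Also $K^{3/2}\sum\la^{1/2}e_\la^2\ls\ep^2m^2$. For $\la\in\{K/2,K\}$, the function $u_\la$ is a filter of $\phi$, and its spatial frequencies $\ll K$ have modulation $\gs K^2$. So $[u_\la]_0\ls A/K+(m/K)^{4/3}\ls A/K$ for these two values. This proves \eqref{y}. It follows that $[u-\phi]_{2/3}\ls A/K$, and \eqref{small} gives the remaining claim.
\end{proof}

The next lemma says that at each fixed time the temporal and spatial truncations nearly agree.

\begin{lem}\label{fixed}
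For all $t\in\R$ and $\la\ge2K$,
\begin{gather*}
\|(K+\Lambda)(\phi(t)-I_Ku(t))\|_2\ls K^{-1/8}A,\\
K^{3/4}\la^{1/4}\|u_\la(t)-(I_\la-I_{\la/2})u(t)\|_2\ls K^{-1/8}(K/\la)^{1/12}A .
\end{gather*}
\end{lem}

\begin{proof}
Both bounds follow once we show, for a fixed $\Phi\in C_c^\infty(\R)$ and $\la\ge K$, that
\begin{equation}\label{cmp}
\|(\la+\Lambda)\big(\Phi(i\partial_t/\la^2)u-\Phi(-\Delta/\la^2)u\big)(t)\|_2\ls A(m/\la)^{1/4}+\ep A\la^{2/3}/K .
\end{equation}
The difference is obtained from $nu=n\phi+n(u-\phi)$ by applying the multiplier
\[
a(\tau,\xi)=\frac{\Phi(\tau/\la^2)-\Phi(|\xi|^2/\la^2)}{\tau-|\xi|^2}.
\]
Let $k$ be the kernel of $\Phi(i\partial_t/\la^2)$. By Duhamel's formula, the time kernel of $a(\cdot,\xi)$ at $\sigma>0$ has modulus $|\int_\sigma^\infty k(\sigma')e^{i\sigma'|\xi|^2}d\sigma'|$, and similarly for $\sigma<0$. Estimating directly, or after one integration by parts, bounds this by $C\la^2(\la^2+|\xi|^2)^{-1}\langle\la^2\sigma\rangle^{-10}$. The product law $H^{-1/2}\cdot H^{3/4}\subset H^{-3/4}$, rescaled by $m$, gives at every time
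\[
\|(m+\Lambda)^{-3/4}(n\phi)\|_2\ls\|(m+\Lambda)^{-1/2}n\|_2\,\|(m+\Lambda)^{3/4}\phi\|_2\ls m^{1/2}A^{3/4}\le m^{1/4}A .
\]
So $n\phi$ contributes the first term in \eqref{cmp}.

Considering $|\xi|\ls\la$ and $|\xi|\gg\la$ separately, we find
\[
\sup_\xi\,(\la+|\xi|)\,\|\langle\tau-|\xi|^2\rangle^{1/3}\partial_\tau^ja(\tau,\xi)\|_{L^2_\tau}\ls\la^{2/3},\qquad j=0,1,2 .
\]
We decompose $n(u-\phi)$ into unit time intervals and apply Cauchy--Schwarz in $\tau$. The derivatives in $\tau$ supply the decay needed to sum over the intervals. By Lemma \ref{unit}, this gives the second term in \eqref{cmp}.
\end{proof}

\noindent\textbf{The increments.}
Our modified energy is
\[
E(t)=\|\nabla\phi\|_2^2+\int n|\phi|^2\,dx+\tfrac12\|W\|_2^2 .
\]
The equations give
\begin{gather}
\frac{d}{dt}\tfrac12\|W\|_2^2=-1_J\int(g-q)|u|^2+\zeta\int q\Re W,\label{dW}\\
\frac{dE}{dt}=-2\Re\langle[\Pi_{\le K},n]u,\phi_t\rangle+\int(g+\partial_tn^V)|\phi|^2+\frac{d}{dt}\tfrac12\|W\|_2^2,\label{dE}\\
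\frac{d}{dt}\|u_\la\|_2^2=2\Im\langle[\Pi_\la,n]u,u_\la\rangle .\label{du}
\end{gather}
The terms containing $q$ integrate to $O(m)$. Taking suprema over all intervals $J'$, we must control
\begin{gather*}
\mathrm I=\sup\Big|\int_{J'}\langle[\Pi_{\le K},n]u,\phi_t\rangle\Big|,\qquad
\mathrm{II}=K^{3/2}\sum_{\la\ge2K}\la^{1/2}\sup\Big|\int_{J'}\langle[\Pi_\la,n]u,u_\la\rangle\Big|,\\
\mathrm{III}=\sup\Big|\int_{J'}\!\int g\,(|u|^2-|\phi|^2)\Big|+\sup\Big|\int_{J'}\!\int\partial_tn^V|\phi|^2\Big| .
\end{gather*}

We record two simple facts. First, let $e(t)$ be bounded with spectrum in $|\tau|\gs\la^2$. Then $e=\partial_t(h*e)$ for some $h$ with $|h(t)|\ls\langle\la^2t\rangle^{-10}$. So for every interval $J'$,
\begin{equation}\label{osc}
\Big|\int_{J'}e\Big|\ls\sup_{t_0}\,\min\big(\la^{-1}\|e\|_{L^2(t_0,t_0+1)},\ \|e\|_{L^1(t_0,t_0+1)}\big)
\end{equation}
when the same one of the two norms is used for all $t_0$. Second, let $f_1,f_2$ be filters of $\phi$. Then
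\begin{equation}\label{low}
\Big\|\int(\Lambda Z)f_1\bar f_2\,dx\Big\|_{L^2(t_0,t_0+1)}\ls m^2A,\qquad
\Big\|\int g f_1\bar f_2\,dx\Big\|_{L^2(t_0,t_0+1)}\ls mA,
\end{equation}
and the first bound also holds for $W$. To see it, write $\Lambda=-\nabla\cdot\Lambda^{-1}\nabla$ and integrate by parts. Place the differentiated $f_j$ in $L^\infty_tL^2_x$ and apply \eqref{bil} to the other two factors. The second bound follows from the first, since $\|f_j\|_4^2\ls A$ and $cm\le1$.

Let $f^\sigma=f(\cdot-\sigma)$. The following is the central estimate.

\begin{lem}\label{central}
For $\rho\in\{K/2,K\}$, all $\sigma_1,\sigma_2\in\R$ and every interval $J'$,
\[
\Big|\int_{J'}\!\int g\,\big(u^{\sigma_1}\overline{u^{\sigma_2}}-u_{\le\rho}^{\sigma_1}\overline{u_{\le\rho}^{\sigma_2}}\big)\,dx\,dt\Big|\ls\ep A^2 .
\]
\end{lem}

\begin{proof}
We may assume $J'\subset J^+$, so that $J'$ is covered by $O(K^2)$ unit intervals. By telescoping, the bracket is a sum over $\la>\rho$ of $O(1)$ products $f_1\bar f_2$ or their conjugates. Here $f_1$ is a translate of $u_\la$, and $f_2$ is a translate of $u_\la$ or $u_{\la/2}$ (a \emph{close pair}) or of $u_{\le\la/4}$ (a \emph{distant pair}). Note that $1+c|\xi|\ls c\la$ for $|\xi|\ls\la$.

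\textbf{Case 1: close pairs.} Apply \eqref{schr} to $P_{\ls\la}g$, and \eqref{ell} to $P_\mu g$ for $\mu\gg\la$. A unit interval contributes $O(cm\la^{1/2}y_\la(y_\la+y_{\la/2}))$. By \eqref{y}, the total is at most a multiple of
\[
K^2\cdot cm\cdot K^{-3/2}A^2=\ep A^2 .
\]

\textbf{Case 2: distant pairs.} Now $f_1\bar f_2$ has time frequency $\la^2/8\le|\tau|\le3\la^2$. Write $g=g'+g''$ with $g'=\Pi g$, where $\Pi$ is a smooth cutoff to $|\tau|\sim\la^2$ that equals $1$ on $\la^2/16\le|\tau|\le4\la^2$.

We split $g'$ into spatial frequencies $\mu\ls\la$, $\la\ll\mu\ll K\la^2$ and $\mu\gs K\la^2$. For the first range we use \eqref{bil} and \eqref{fast}. For the second we use \eqref{ell} and \eqref{fast}, and for the third \eqref{ell} and \eqref{Wb}. On a unit interval this gives
\[
cK^{1/10}\la^{-1/5}y_\la\big(m+\la^{-1/3}m^{4/3}\big)+c(K\la^2)^{-1/3}m^{7/3}y_\la\ls cK^{1/10}\la^{-1/5}m\,y_\la .
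\]
Since $y_\la\ls A/K$, summing over the intervals and over $\la$ yields $O(K^{-1/10}mA)$.

For each spatial frequency, the function $\int g''f_1\bar f_2\,dx$ has spectrum in $|\tau|\ge\la^2/16$. We apply \eqref{osc}, using the $L^2$ bound and \eqref{bil} for $\mu\ls\la$, and the $L^1$ bound and \eqref{ell} for $\mu\gg\la$. The integral over the whole of $J'$ is at most a multiple of
\[
\la^{-1}\cdot c\la m\cdot y_\la m+c\la^{-1/3}m^{7/3}y_\la\ls cm^2y_\la .
\]
This sums to $O(A/K)$.
\end{proof}

\begin{lem}\label{Wterms}
The contribution of $n^W$ to $\mathrm I+\mathrm{II}+\mathrm{III}$ is $O(\ep A^2)$.
\end{lem}

\begin{proof}
For $\mathrm{III}$ this is Lemma \ref{central} with $\rho=K$. By \eqref{comm}, the integrands of $\mathrm I$ and $\mathrm{II}$ are superpositions of time translates of $\int g\,u^{\sigma_1}\overline{u^{\sigma_2}}\,dx$. The total mass of the superposition is $O(1)$ for $\mathrm I$ and $O(\la^{-2})$ for the $\la$-th term of $\mathrm{II}$. As $\sum_{\la\ge2K}K^{3/2}\la^{-3/2}\ls1$, Lemma \ref{central} lets us replace $u$ by $u_{\le K/2}$ in both factors, with an error $O(\ep A^2)$.

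After this replacement $\mathrm{II}$ vanishes. The integrand of $\mathrm I$ becomes
\[
-\big\langle(1-\Pi_{\le K})(n^Wu_{\le K/2}),\,\partial_tu_{\le K/2}\big\rangle ,
\]
which has spectrum in $|\tau|\ge K^2/2$. By the same superposition and \eqref{low}, its $L^2$ norm on unit intervals is $O(mA)$. By \eqref{osc}, its integral is $O(mA/K)$.
\end{proof}

\begin{lem}\label{Vterms}
The contribution of $n^V$ to $\mathrm I+\mathrm{II}+\mathrm{III}$ is $O(\ep A^2)$.
\end{lem}

\begin{proof}
\textbf{Case 1:} $n_\mu$ with $\mu\ls\la$ in the $\la$-th term of $\mathrm{II}$. By \eqref{supp}, \eqref{comm} and \eqref{schr}, this contributes at most a multiple of
\[
\sum_{\la\ge2K}K^{3/2}\la^{1/2}\cdot\la^{-2}\cdot K^2\cdot c\la\alpha\cdot y_\la(y_{\la/2}+y_\la+y_{2\la})\ls\frac mK\,A^2 .
\]

\textbf{Case 2:} all other terms. By \eqref{supp} and \eqref{comm}, for each $\mu$ these are superpositions, of total mass $O(1)$, of integrals of $\partial_tn_\mu\,U_\mu^{\sigma_1}\overline{U_\mu^{\sigma_2}}$. One of the two factors $U_\mu$ has spatial frequency $\nu\ge\mu/8$, and therefore modulation $\sim\nu^2$. Put $\tilde\alpha_\nu=\sum_{\nu'}\min(\nu/\nu',\nu'/\nu)^{1/2}\alpha_{\nu'}$, so that $\sum\tilde\alpha_\nu^2\ls\alpha^2$. We claim that
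\begin{equation}\label{tail}
[P_\nu U_\mu]_0\ls\nu^{-2}[P_\nu\Pi_{\le\mu/100}(nu)]_0\ls\nu^{-2}m\,(m+\nu^{1/2}\tilde\alpha_\nu).
\end{equation}
The first inequality comes from the equation. For $n^W$, and for $n_{\nu'}$ with $\nu'\ls\nu$, the second follows from \eqref{bil}.

For $\nu'\gg\nu$ we test against an $L^2$-normalized function with $|\xi|\sim\nu$ and $|\tau|\ls\nu^2$. Its $X^*$ norm is $O(\nu)$. Either $n_{\nu'}$ or $u$ must have modulation $\gs\nu'^2$. Placing that factor in $L^2$ and using \eqref{bil} gives
\[
\nu\cdot\nu'^{-4/3}\cdot\nu'^{1/2}\alpha_{\nu'}\,m^{4/3}\le m\,\nu^{1/2}(\nu/\nu')^{1/2}\alpha_{\nu'} ,
\]
because $m\le\nu$. This proves \eqref{tail}.

By \eqref{bil} and \eqref{tail}, a unit interval contributes at most a multiple of
\[
c\mu^{3/2}\alpha_\mu\cdot m\sum_{\nu\ge\mu/8}[P_\nu U_\mu]_0\ls cm^2\alpha_\mu(m\mu^{-1/2}+\tilde\alpha_\mu).
\]
Summing over $\mu\gs K^2$ and over $O(K^2)$ intervals gives $O(Km^2\alpha^2)=O(\ep^2m^2)$.
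\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
By \eqref{dW}--\eqref{du} and Lemmas \ref{Wterms} and \ref{Vterms},
\begin{gather}
|E(t)-E(0)|\ls\ep A^2\qquad(t\in J),\label{incE}\\
K^{3/2}\sum_{\la\ge2K}\la^{1/2}\sup_{t\in\R}\big|\|u_\la(t)\|_2^2-\|u_\la(0)\|_2^2\big|\ls\ep A^2 .\label{incu}
\end{gather}
For $t\notin J$, we must add to \eqref{incE} the integral of $g|\phi|^2$ over part of $J^+\setminus J$. By \eqref{low} this is $O(mA)$.

At each time, $|\int n^W|\phi|^2|\ls mA$ and $|\int n^V|\phi|^2|\ls\alpha\|\phi\|_{H^{3/4}}^2\ls\ep A^2$. Lemma \ref{fixed} gives $\|\phi-I_Ku\|_4\ls K^{-1/2}A$, and hence
\begin{equation}\label{EH}
E(t)=H(I_Ku(t),W(t))+O(\ep A^2)\qquad(t\in J).
\end{equation}
In particular $E(0)\ls m^2+\ep A^2$, and so $\sup_t\|\nabla\phi\|_2^2\ls m^2+mA+\ep A^2$. By \eqref{incu} and Lemma \ref{fixed} at $t=0$, the square of the last term in the definition of $A$ is $O(m^2+\ep A^2)$. Thus $A^2\ls m^2+mA+\ep A^2$, which gives
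\[
A\ls m .
\]
Now \eqref{E1} follows from Lemma \ref{fixed}, and \eqref{E2} from \eqref{incE} and \eqref{EH}. For \eqref{E3}, use \eqref{dW}, the bound on $\mathrm{III}$, and the first estimate in \eqref{low} for $W$. Recall that $g=c\Lambda\Im W+q$ on $J$.

It remains to improve \eqref{boot}. We have $\|P_{\ls K}\phi\|_\infty\ls m\log K$, while $[P_\nu\phi]_0\ls(m/\nu)^{4/3}$ for $\nu\gg K$. By Bernstein's inequality, $\phi$ is $O(m\log K)$ in $L^2_tL^\infty_x$ on unit intervals. Therefore
\[
[c\Lambda|\phi|^2]_0\ls cm^2\log K\le\log K .
\]
Decompose $|u|^2-|\phi|^2$ into pairs as in Lemma \ref{central}, and test against a normalized $Y\in X_+^{0,2/5}$. The cutoff $1_J$ can be absorbed in $Y$. Let $\mu$ be the spatial frequency of $Y$. There are three cases.
\begin{itemize}
\item For $\mu\ls\la$ and a close pair, \eqref{wave} gives $c\la^{1/2}y_\la(y_\la+y_{\la/2})$.
\item For $\mu\ls\la$ and a distant pair, only modulations $\gs\la^2$ of $Y$ contribute. So \eqref{bil} gives $c\la^{1/5}y_\la m$.
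\item For $\mu\gg\la$, only modulations $\ls\mu^2$ of $Y$ contribute, and this part has $X_+^*$ norm $O(\mu^{1/5})$. So \eqref{ell} gives $c\mu^{-2/15}y_\la m^{4/3}$.
\end{itemize}
By \eqref{y}, $y_\la\ls mK^{-3/4}\la^{-1/4}$, and all three contributions sum to $O(1)$. The left side of \eqref{boot} is therefore $O(\log K)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(u,w)$ be the solution of \eqref{Z1}, with $T^*<\infty$. From now on constants may depend on the data and on $T^*$. We first return to the original variables.

\begin{prop}\label{orig}
For each small $\ep>0$ there is $M_\ep$ with the following property. Let $M\ge M_\ep$, $K=(2M/\ep)^{2/3}$ and $t<T^*$, and suppose that $\sup_{[0,t]}\|w\|_2\le M$. Then $v=I_{K^2}u(t)$ satisfies
\begin{gather}
\|\nabla v\|_2+K^{3/2}\|u(t)-v\|_{H^{1/4}}\ls M,\qquad H(v,w(t))\le C\ep M^2,\label{O1}\\
\big|\|w(t)\|_2^2-\|w(t')\|_2^2\big|\ls M^3(t-t')+\ep M^2\qquad(0\le t'\le t).\label{O2}
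\end{gather}
The constants do not depend on $\ep$ or $M$.
\end{prop}

\begin{proof}
Let $V$ be the free evolution of the frequencies $|\xi|>K^3$ of $n_{+0}$, and let $W=n_+-V$. Fix $\ep$ and let $M\to\infty$. Since $u_0\in H^{1/4}$ and $n_{+0}\in H^{-1/2}$, dominated convergence gives $\|V(0)\|_{H^{-1/2}}=o(1)$ and
\begin{equation}\label{o}
\|W-w\|_2+\|\nabla I_{K^2}u_0\|_2+K^{3/2}\|(1-I_{K^2})u_0\|_{H^{1/4}}=o(K^{3/2})=o(M).
\end{equation}
In particular $H(I_{K^2}u_0,W(0))=o(M^2)$.

Replace $u$ by $K^{-1}u(t/K^2,x/K)$, $W$ by $K^{-2}W(t/K^2,x/K)$, $V$ likewise, and $q$ by $K^{-4}q(x/K)$. The new functions solve \eqref{ZK}. The $L^2$ norms of $\nabla u$ and $W$ are divided by $K$, and the $\dot H^{-1/2}$ norm of $V$ by $K^{1/2}$. So for large $M$ the size hypotheses of Proposition \ref{energy} hold with room to spare, with $m=2M/K=\ep K^{1/2}$.

By Proposition \ref{lwp}, we may apply Proposition \ref{energy} to the smooth solutions with frequency-truncated data and pass to the limit. Undoing the scaling, and using \eqref{o} to replace $W$ by $w$, gives \eqref{O1} and \eqref{O2}.
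\end{proof}

We also need a localized form of Weinstein's sharp inequality \cite{W},
\begin{equation}\label{GN}
\|v\|_4^4\le2\|Q\|_2^{-2}\|v\|_2^2\|\nabla v\|_2^2 .
\end{equation}

\begin{lem}\label{coer}
There is an absolute constant $\kappa>0$ with the following property. Let $0<\eta\le\frac12$, $R>0$, $w\in L^2$ and $v\in H^1$ with $\|v\|_2\le r$. Suppose that every disc $B$ of radius $R$ satisfies
\[
\int_B|v|^2\le(1-\eta)\|Q\|_2^2\qquad\text{or}\qquad\int_B|\Re w|\le\kappa/r .
\]
Then $H(v,w)\ge\frac\eta4\|w\|_2^2-C_\eta r^2R^{-2}$.
\end{lem}

\begin{proof}
Choose $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$ and $\int\psi^2\ge(1-\frac\eta2)\pi$. Put $v_y=\psi((\cdot-y)/R)v$ and $p_y=1_{B(y,R)}\Re w$. We claim that
\begin{equation}\label{loc}
\Big|\int p_y|v_y|^2\Big|\le\|\nabla v_y\|_2^2+\frac{1-\eta}2\|p_y\|_2^2 .
\end{equation}
In the first alternative this follows from Cauchy--Schwarz and \eqref{GN}. In the second, the left side is at most
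\[
\|p_y\|_{4/3}\|v_y\|_8^2\le C\big(r\|p_y\|_1\big)^{1/2}\|p_y\|_2^{1/2}\|\nabla v_y\|_2^{3/2},
\]
which gives \eqref{loc} for small $\kappa$. Integrating \eqref{loc} in $y$ and dividing by $R^2\int\psi^2$ yields
\[
-\int(\Re w)|v|^2\le\|\nabla v\|_2^2+C_\eta r^2R^{-2}+\frac{1-\eta}{2-\eta}\|w\|_2^2 .
\]
Since $\frac12-\frac{1-\eta}{2-\eta}\ge\frac\eta4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\|w\|_2$ were bounded on $[0,T^*)$, then \eqref{O1} would bound $\|u\|_{H^{1/4}}$, contradicting Proposition \ref{lwp}. So for each $M>0$ there is a first time $t_M$ at which $\|w\|_2=M$, and $t_M\uparrow T^*$ as $M\to\infty$. Apply \eqref{O2} at the level $2M$, with one fixed small $\ep$, between $t_M$ and $t_{2M}$. For large $M$ this gives
\begin{equation}\label{rate}
T^*-t_M\ge t_{2M}-t_M\gs1/M .
\end{equation}

Let $0<\eta\le\frac12$. Choose $\ep$ so that the constant in \eqref{O1} satisfies $C\ep<\eta/8$, and choose $D_\eta$ so that $C_\eta\|u_0\|_2^2D_\eta^{-2}\le\eta/8$. For large $M$, the pair $(v,w(t_M))$ violates the conclusion of Lemma \ref{coer} with $r=\|u_0\|_2$ and $R=D_\eta/M$. Hence there is a disc $B$ of radius $D_\eta/M$ with
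\[
\int_B|v|^2>(1-\eta)\|Q\|_2^2,\qquad\int_B|\Re w(t_M)|>\kappa/\|u_0\|_2 .
\]

Now let $M\to\infty$ with $\eta$ fixed. By \eqref{O1}, $\|u(t_M)-v\|_2\ls(M/K^{3/2})K^{-1/2}\to0$, because the rescaled bound \eqref{E1} gives $\|(1-I_K)u\|_2\ls m/K=\ep K^{-1/2}$. The function $n-n^L-\Re w$ is the wave generated by $q$ alone, up to sign, so it is bounded in $L^2$ on $[0,T^*)$. Its $L^1(B)$ norm therefore tends to zero. The same is true of $n^L$ when $(n_0,n_1)\in L^2\times H^{-1}$. Finally, \eqref{rate} shows that $D_\eta/M=o(\rho(t_M))$.

Taking $\eta=\eta_k\to0$ and then $M=M_k$ large enough, we obtain \eqref{conc} already on discs $B(x_k,R_k)$ with $R_k=o(\rho(t_k))$. If the data are radial, then so is $u$. In that case $|x_k|\ls R_k$, since otherwise the disjoint rotated copies of the disc would carry more than the total mass. Thus $B(x_k,R_k)\subset B(0,\rho(t_k))$ for large $k$.
\end{proof}

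Corollary \ref{gwp} follows from Theorem \ref{main}, Proposition \ref{lwp} and time reversal.

\end{document}
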